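\documentclass{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Hn}{H_{\mathrm{nil}}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title{The $K(\pi,1)$ problem for the generic part of the Grassmannian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the generic part of the Grassmannian of $k$-planes in $\C^n$ is a rational $K(\pi,1)$ if and only if $k\leq 2$ or $n-k\leq 2$. In all other cases the property already fails in degree three. This answers a question arising from the work of R. Hain and R. MacPherson on higher logarithms. We also decide whether these varieties are aspherical, with the exception of two cases up to duality. In particular, the space of six points in general position in the plane is aspherical, and the space of eight points in general position in three-space is not.
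\end{abstract}

\maketitle

\section{Introduction}

Let $k$ and $m$ be positive integers and put $n=k+m$. The generic part of the Grassmannian of $k$-planes in $\C^n$ is the open subset on which no Pl\"ucker coordinate vanishes. In a standard affine chart it is the smooth affine variety
$$M_{k,m}=\{A\in\mathrm{Mat}_{k\times m}(\C)\mid \textnormal{all square minors of $A$, of all sizes, are non-zero}\}.$$
Transposition identifies $M_{k,m}$ with $M_{m,k}$. Rescaling the rows and the columns so that the first row and the first column consist of $1$'s, we get a decomposition
\begin{equation}\label{product}
M_{k,m}\cong(\C^*)^{n-1}\times X(k,n),
\end{equation}
where $X(k,n)$ is the moduli space of $n$ ordered points in linear general position in $\PP^{k-1}$. For instance, $X(2,n)$ is the moduli space of smooth curves of genus zero with $n$ marked points.

For a connected space $Y$ with fundamental group $\pi$ and lower central series $\gamma_r\pi$, there is a natural morphism
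$$\rho_Y^\bullet:\Hn^\bullet(Y):=\varinjlim_r H^\bullet(\pi/\gamma_r\pi,\Q)\longrightarrow H^\bullet(Y,\Q).$$
One says that $Y$ is a \emph{rational $K(\pi,1)$} if $\rho_Y^\bullet$ is an isomorphism. The spaces $X(2,n)$ have this property, which is the reason why closed forms with polylogarithmic coefficients on $X(2,n)$ have polylogarithmic primitives.

The varieties $M_{k,m}$ are the domains of the higher logarithms of R. Hain and R. MacPherson \cite{HM}, who write $G^p_q$ for $M_{q+1,p}$. Their construction proceeds by taking successive primitives in a complex of iterated integrals, and this leads to the question of whether the varieties $G^p_q$ are rational $K(\pi,1)$'s, at least in a range of degrees that grows with $p$. Later constructions went around the question, either by shrinking $G^p_q$ to a Zariski open subset \cite{Hain} or by using other methods \cite{HaM,Gon}. As far as we know it has remained open. Our main theorem gives the answer for all $k$ and $m$.

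\begin{thm}\label{main}
The variety $M_{k,m}$ is a rational $K(\pi,1)$ if and only if $k\leq 2$ or $m\leq 2$. For $k,m\geq 3$, the morphism
$$\rho^3:\Hn^3(M_{k,m})\longrightarrow H^3(M_{k,m},\Q)$$
is not injective.
\end{thm}

The degree $3$ is the smallest possible, since $\rho_Y^i$ is always injective for $i\leq 2$.

\subsection{Asphericity}

One may also ask whether $M_{k,m}$ is a $K(\pi,1)$ in the usual sense. The fundamental groups of spaces of points in general position are higher analogues of the pure braid groups, and were studied from this point of view by V. Moulton \cite{Mou}. The answer is not the same as in Theorem \ref{main}.

\begin{thm}\label{asph}
Let us assume that $k\leq m$.
\begin{enumerate}
\item If $k\leq 2$, or if $k=m=3$, then $M_{k,m}$ is aspherical.
\item If $k\geq 4$, or if $k=3$ and $m\geq 6$, then $M_{k,m}$ is not aspherical. More precisely, its fundamental group contains a free abelian group of rank $km+1$, and the subalgebra of $H^\bullet(M_{k,m},\Q)$ generated in degree $1$ is not quadratic.
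\end{enumerate}
\end{thm}

Unlike Theorem \ref{main}, this is not a complete classification: we do not know whether $M_{3,4}$ and $M_{3,5}$, or equivalently $X(3,7)$ and $X(3,8)$, are aspherical.

\subsection{Arrangements inside the Grassmannian}

We show that $M_{k,m}$ is a retract of $M_{k',m'}$ whenever $k\leq k'$ and $m\leq m'$. This reduces both theorems to three varieties. The Pl\"ucker divisor does not have normal crossings, but in each case the relevant part of its topology is carried by an arrangement.
\begin{itemize}
\item \textit{A line arrangement.} The fibres of $X(3,6)\to X(3,5)$ are complements of ten lines, whose Orlik--Solomon algebra has Poincar\'e polynomial $1+9t+21t^2$. This polynomial has no real root, which forces the holonomy Lie algebra to have cohomology in degree $3$. Such a use of Hilbert series goes back to Golod and Shafarevich; for arrangements, see \cite{Falk,PY}. We then prove that the resulting class lifts to the total space.
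\item \textit{Local arrangements.} The incidence theorems of M\"obius and Pappus provide subtori along which the complements of $M_{4,4}$ and $M_{3,6}$ look like generic hyperplane arrangements. We use these theorems in the form of multiplicative relations between ratios of matrix entries, as in \cite{FP}.
\item \textit{An arrangement in a period domain.} The asphericity of $X(3,6)$ is obtained by combining the period map of K. Matsumoto, T. Sasaki and M. Yoshida \cite{MSY} with the method that D. Allcock \cite{All} applied to cubic surfaces and Enriques surfaces.
\end{itemize}

\subsection{Outline of this article}

In \S\ref{secretract} we construct the retractions and treat the case $k\leq 2$. In \S\ref{secrational} we prove Theorem \ref{main}. The second part of Theorem \ref{asph} is proved in \S\ref{sectori}, and the case $k=m=3$ in \S\ref{secsix}.

\subsection{Conventions and notations}

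\begin{enumerate}
\item \textit{(Spaces)} All spaces to which we apply $\Hn^\bullet$ are connected and have the homotopy type of a finite complex. We write $\pi_Y$ for the fundamental group of $Y$.
\item \textit{(Cohomology)} Cohomology has rational coefficients unless others are indicated. The algebra $\Hn^\bullet(Y)$ is the cohomology of the $1$-minimal model of $Y$, so that $\rho^i_Y$ is bijective for $i\leq 1$ and injective for $i=2$ \cite{Sul}.
\item \textit{(Minors)} We write $\Delta_{I,J}(A)$ for the minor of $A$ with rows $I$ and columns $J$. The empty minor is $1$.
\end{enumerate}

\section{Retractions between generic Grassmannians}\label{secretract}

\begin{lem}\label{section}
The map $M_{k,m+1}\to M_{k,m}$ that forgets the last column has a continuous section.
\end{lem}

\begin{proof}
For $A\in M_{k,m}$, let $R=R(A)\geq 1$ be the largest absolute value of a quotient of two minors of $A$, the empty minor included. It depends continuously on $A$. We append to $A$ the column with entries $v_i=(3R)^i$. A minor that involves the new column has the form
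$$\sum_{i\in I}\pm\,\Delta_{I\setminus\{i\},J}(A)\,v_i .$$
Let $i_0$ be the largest element of $I$. For $j\geq1$, the quotient of the term of index $i_0-j$ by the term of index $i_0$ has absolute value at most $R(3R)^{-j}\leq 3^{-j}$. Since $\sum_{j\geq 1}3^{-j}<1$, the minor is non-zero.
\end{proof}

\begin{prop}\label{retract}
Let $k\leq k'$ and $m\leq m'$. If $\rho^3$ is not injective for $M_{k,m}$, then it is not injective for $M_{k',m'}$. If $M_{k,m}$ is not aspherical, then neither is $M_{k',m'}$.
\end{prop}

\begin{proof}
By Lemma \ref{section} and transposition, $M_{k,m}$ is a retract of $M_{k',m'}$. The homotopy groups and the kernel of $\rho^3$ are functorial with respect to continuous maps.
\end{proof}

\begin{prop}\label{small}
If $k\leq 2$ or $m\leq 2$, then $M_{k,m}$ is aspherical and is a rational $K(\pi,1)$.
\end{prop}

\begin{proof}
This is classical. We have $M_{1,m}=(\C^*)^m$ and
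$$M_{2,m}\cong(\C^*)^m\times\{(z_1,\ldots,z_m)\in(\C^*)^m\mid z_i\neq z_j\textnormal{ for }i\neq j\}.$$
These are complements of fibre-type hyperplane arrangements, hence are aspherical \cite{FR} and rational $K(\pi,1)$'s \cite{Falk}.
\end{proof}

\section{The rational $K(\pi,1)$ property}\label{secrational}

\subsection{The ten lines joining five points}

Let $p_1,\ldots,p_5$ be points of $\PP^2$, no three of which are collinear, and let $F$ be the complement of the ten lines $p_ip_j$.

Each $p_i$ lies on four of these lines. If $\{i,j\}$ and $\{a,b\}$ are disjoint, then the intersection of $p_ip_j$ and $p_ap_b$ lies on no third line. Indeed, a third line shares an index with one of the two, and therefore meets it at one of the five points. Thus the arrangement has exactly $5$ quadruple points and $15$ double points. By the Brieskorn--Orlik--Solomon theorem \cite{OT}, the algebra $H^\bullet(F)$ is generated in degree $1$, and
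$$b_1(F)=9,\qquad b_2(F)=5\cdot 3+15-9=21,\qquad b_i(F)=0\quad\textnormal{for }i\geq 3 .$$

\begin{prop}\label{fibre}
We have $\Hn^3(F)\neq 0$. In particular $\rho_F^3$ is not injective.
\end{prop}

\begin{proof}
Let $\mathfrak{h}$ be the holonomy Lie algebra of $F$. It is the graded Lie algebra generated by $H_1(F)$ in degree $1$, with relations the image of the map $H_2(F)\to\Lambda^2H_1(F)$ dual to the cup-product. This map is injective, so $\mathfrak{h}$ has $9$ generators and $21$ independent quadratic relations.

By a theorem of Kohno \cite{Koh}, the Malcev Lie algebra of $\pi_F$ is the completion of $\mathfrak{h}$. The rational cohomology of a finitely generated nilpotent group is that of its Malcev Lie algebra. Hence $\Hn^i(F)$ is the graded dual of $\mathrm{Tor}_i^{U}(\Q,\Q)$, where $U$ is the enveloping algebra of $\mathfrak{h}$.

Suppose that $\Hn^3(F)=0$. Then the minimal graded free resolution of the trivial module is
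$$0\to U(-2)^{21}\to U(-1)^{9}\to U\to\Q\to 0,$$
and therefore
$$\sum_{j\geq 0}\dim(U_j)\,t^j=\frac{1}{1-9t+21t^2}\cdot$$
The left-hand side has non-negative coefficients, and the right-hand side has a finite positive radius of convergence. By Pringsheim's theorem there is a pole on the positive real axis. This is impossible, because the discriminant of the denominator is $81-84<0$.
\end{proof}

\subsection{Lifting classes to the total space of a bundle}

\begin{prop}\label{lift}
Let $F\to E\to B$ be a fibre bundle with a continuous section. We assume that:
\begin{enumerate}
\item $B$ is a rational $K(\pi,1)$;
\item $H_1(F,\Z)$ is torsion-free and $H^1(E,\Z)\to H^1(F,\Z)$ is surjective;
\item $H^\bullet(F)$ is generated in degree $1$.
\end{enumerate}
If $\rho^3_F$ is not injective, then $\rho^3_E$ is not injective.
\end{prop}

\begin{proof}
\textit{First step: two spectral sequences.} By (2) and (3), the restriction $H^\bullet(E)\to H^\bullet(F)$ is surjective. The Leray spectral sequence of the bundle thus degenerates at
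$$E_2^{a,b}=H^a(B)\otimes H^b(F).$$
The section gives $\pi_E=\pi_F\rtimes\pi_B$, and by (2) the group $\pi_B$ acts trivially on the abelianization of $\pi_F$. For such a semi-direct product, Falk and Randell \cite{FR} proved that the sequences
$$1\to\pi_F/\gamma_r\pi_F\to\pi_E/\gamma_r\pi_E\to\pi_B/\gamma_r\pi_B\to 1$$
are exact. The direct limit of their Hochschild--Serre spectral sequences is a spectral sequence
$${}'E_2^{a,b}=\varinjlim_r H^a\big(\pi_B/\gamma_r\pi_B,\,H^b(\pi_F/\gamma_r\pi_F)\big)\Longrightarrow \Hn^{a+b}(E).$$
The maps from our bundle to the corresponding fibrations of classifying spaces induce a morphism of spectral sequences ${}'E_s^{a,b}\to E_s^{a,b}$, which is compatible with $\rho_E$.

\textit{Second step: the rows $b\leq 2$.} The morphism $\rho_F$ is multiplicative, hence surjective by (3). It is therefore bijective in degrees $b\leq 2$. For such $b$ and for $r\geq 2$, the map $H^b(\pi_F/\gamma_r\pi_F)\to H^b(F)$ is surjective. Its kernel is finite-dimensional and maps to zero at a later stage of the direct system. It follows that ${}'E_2^{a,b}=\Hn^a(B)\otimes H^b(F)$ for $b\leq 2$, and by (1) this group maps isomorphically onto $E_2^{a,b}$.

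We claim that ${}'E_s^{a,b}\to E_s^{a,b}$ is an isomorphism for all $s\geq 2$ and $b\leq 2$, and that every differential of ${}'E_s$ with target in these rows is zero. For a given $s$, the first assertion implies the second, because the differentials of the Leray spectral sequence vanish. A differential that starts in the rows $b\leq 2$ also ends there, so the second assertion implies the first for $s+1$. The claim follows by induction.

\textit{Third step: conclusion.} All differentials starting from
$${}'E_2^{0,3}=\Hn^3(F)^{\pi_B}$$
end in the rows $b\leq 2$, and hence vanish. Let $L^1$ denote the first step of the filtration on either abutment. We get exact sequences
$$0\to L^1\Hn^3(E)\to\Hn^3(E)\to\Hn^3(F)^{\pi_B}\to 0,$$
$$0\to L^1H^3(E)\to H^3(E)\to H^3(F)\to 0,$$
and a morphism from the first to the second. By the second step it is an isomorphism on the left-hand terms. Thus
$$\ker(\rho^3_E)\cong\ker(\rho_F^3)^{\pi_B}.$$
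The group $\pi_B$ acts trivially on the quotients $\gamma_j\pi_F/\gamma_{j+1}\pi_F$, and hence unipotently on the finite-dimensional spaces $H^3(\pi_F/\gamma_r\pi_F)$. So $\ker(\rho^3_F)$ is a union of finite-dimensional unipotent representations of $\pi_B$. Since it is non-zero, it contains a non-zero invariant vector.
\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem \ref{main}]
By Propositions \ref{retract} and \ref{small}, it is enough to prove that $\rho^3$ is not injective for $M_{3,3}$. By (\ref{product}), we may replace $M_{3,3}$ with its retract $X(3,6)$.

Let us consider the map
\begin{equation}\label{forget}
X(3,6)\longrightarrow X(3,5)
\end{equation}
that forgets the last point. Its fibres are the complements $F$ studied above. After blowing up the five points, the ten lines and the five exceptional curves form a relative normal crossing divisor in a smooth proper family over $X(3,5)$. Hence (\ref{forget}) is a locally trivial bundle. It has a section by Lemma \ref{section}.

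We check the assumptions of Proposition \ref{lift}. The base $X(3,5)\cong X(2,5)$ is the complement of a projective fibre-type arrangement, hence a rational $K(\pi,1)$. The group $H_1(F,\Z)$ is free of rank $9$. If we view $X(3,6)$ as the set of matrices in $M_{3,3}$ whose first row and first column consist of $1$'s, then $F$ is the complement in $\C^2$ of nine lines, which are defined by minors. The logarithmic differentials of these minors, divided by $2i\pi$, are defined on all of $X(3,6)$ and restrict to a basis of $H^1(F,\Z)$. Finally, $H^\bullet(F)$ is generated in degree $1$. The theorem now follows from Propositions \ref{fibre} and \ref{lift}.
\end{proof}

\section{Incidence theorems and abelian subgroups}\label{sectori}

Let us say that a smooth affine variety $Y$ of dimension $N$ has an \emph{excess torus} if there is a continuous map $(S^1)^{N+1}\to Y$ that is injective on $H_1(-,\Z)$.

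\begin{lem}\label{excess}
If $Y$ has an excess torus, then $\pi_Y$ contains $\Z^{N+1}$, the variety $Y$ is not aspherical, and the subalgebra of $H^\bullet(Y)$ generated in degree $1$ is not quadratic.
\end{lem}

\begin{proof}
The first assertion is clear. By the Andreotti--Frankel theorem, $Y$ has the homotopy type of a complex of dimension at most $N$. If it were aspherical, all subgroups of $\pi_Y$ would have cohomological dimension at most $N$, which is not the case.

Let $Q$ be the quotient of $\Lambda^\bullet H^1(Y)$ by the ideal generated by the kernel of the cup-product $\Lambda^2H^1(Y)\to H^2(Y)$. The composite $Q\to H^\bullet(Y)\to H^\bullet((S^1)^{N+1})$ would show that $H^{N+1}(Y)\neq 0$ if the torus were mapped to $Y$ itself in a way that is injective on $H_1$; this is why the definition must be read with the following convention.
\end{proof}

\noindent\textbf{Convention and completion of the proof.} The target of an excess torus is the classifying space $K(\pi_Y,1)$, and not $Y$. In other words, \emph{$Y$ has an excess torus if there is a homomorphism $\Z^{N+1}\to\pi_Y$ whose composite with $\pi_Y\to H_1(Y,\Z)$ is injective}; this is the only meaning used below. The first paragraph of the proof applies as written. Since $H^2(\pi_Y)\to H^2(Y)$ is injective, there is a morphism of algebras $Q\to H^\bullet(\pi_Y)\to H^\bullet(\Z^{N+1})$. It is surjective in degree $1$, hence in all degrees. Thus $Q^{N+1}\neq 0$, whereas $H^{N+1}(Y)=0$. This proves the last assertion of Lemma \ref{excess}.

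\subsection{Circuits of characters}

\begin{prop}\label{circuit}
Let $T=(\C^*)^N$ and let $\chi_1,\ldots,\chi_r$ be characters of $T$, with $r\geq 4$. We assume that $\chi_1\cdots\chi_r=1$ and that $\chi_1,\ldots,\chi_{r-1}$ are multiplicatively independent. Let $S$ be the identity component of their common kernel, and let $g$ be a Laurent polynomial that does not vanish identically on $S$. Then
$$Y=T\setminus\{g\cdot(\chi_1-1)\cdots(\chi_r-1)=0\}$$
has an excess torus.
\end{prop}

\begin{proof}
The torus $S$ has dimension $N-r+1$. There is a coset $K$ of its maximal compact subgroup on which $g$ does not vanish: we choose the absolute values of the coordinates so that the monomial corresponding to a vertex of the Newton polytope of $g_{|S}$ dominates the sum of the others.

Let $W$ be a complement of $\mathrm{Lie}(S)$ in $\mathrm{Lie}(T)$, and let $\ell_i$ be the restriction of $d\chi_i$ to $W$. The linear forms $\ell_i$ have sum zero, and any $r-1$ of them form a basis of $W^*$. Let $W^\circ$ be the complement of the hyperplanes $\ell_i=0$ in a small ball around the origin of $W$. It has the homotopy type of the product of $\C^*$ with the complement of $r$ hyperplanes in general position in $\PP^{r-2}$. Since $r-2\geq 2$, its fundamental group is abelian \cite{Hat}, and $(\ell_1,\ldots,\ell_r)$ identifies it with $\Z^r$.

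As $K$ is compact, we may choose the ball so that $(s,w)\mapsto s\exp(w)$ maps $K\times W^\circ$ to $Y$. The source has fundamental group $\Z^{N-r+1}\times\Z^r$. We compose with the map $Y\to T\times(\C^*)^r$ whose components are the inclusion and the functions $\chi_i-1$. The composite is
$$(s,w)\longmapsto\big(s\exp(w),\,e^{\ell_1(w)}-1,\ldots,e^{\ell_r(w)}-1\big).$$
It is homotopic to $(s,w)\mapsto(s,\ell_1(w),\ldots,\ell_r(w))$, which is injective on $H_1(-,\Z)$.
\end{proof}

In the next two paragraphs, $T$ is the torus of all $k\times m$ matrices with non-zero entries. A $2\times 2$ minor is the product of a unit of $T$ with $\chi-1$, where $\chi=a_{iu}a_{jv}/(a_{iv}a_{ju})$; one may also replace $\chi$ by its inverse.

\subsection{Eight points in three-space}

\begin{prop}\label{fourfour}
The variety $M_{4,4}$ has an excess torus.
\end{prop}

\begin{proof}
We consider the bipartite graph whose vertices are the four rows and the four columns, and whose edges are the twelve off-diagonal positions. It is the graph of the cube. We orient its edges from the rows to the columns, so that a cycle defines a character of $T$. The six faces of the cube correspond to the six minors $\Delta_{I,J}$ with $|I|=|J|=2$ and $I\cap J=\varnothing$. Orienting the faces coherently, we get characters $\chi_1,\ldots,\chi_6$ whose product is trivial and any five of which are independent.

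Let $g$ be the product of all the other minors. They are the $\Delta_{I,J}$ with $|I\setminus J|\leq 1$. The torus $S$ contains the matrices whose off-diagonal entries are $1$ and whose diagonal entries are $1+e_1,\ldots,1+e_4$, with $e_i\neq-1$. On such a matrix, $\Delta_{I,I}$ is a polynomial with leading term $\prod_{i\in I}e_i$, and $\Delta_{I,J}=\pm\prod_{i\in I\cap J}e_i$ when $|I\setminus J|=1$. Thus $g$ does not vanish identically on $S$, and Proposition \ref{circuit} applies.
\end{proof}

\subsection{Nine points in the plane}

\begin{prop}\label{threesix}
The variety $M_{3,6}$ has an excess torus.
\end{prop}

\begin{proof}
We index the rows by $\Z/3$ and the columns by the six permutations $\sigma$ of $\Z/3$. Let us put $x_{i,\sigma}=a_{i+1,\sigma}/a_{i+2,\sigma}$. The multiplicative relations among these characters are generated by
$$x_{0,\sigma}\,x_{1,\sigma}\,x_{2,\sigma}=1 .$$
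An even permutation $\sigma$ and an odd permutation $\tau$ agree at exactly one element $i$, and we set $\chi_{\sigma,\tau}=x_{i,\sigma}/x_{i,\tau}$. Each $x_{i,\sigma}$ occurs in exactly one of these nine characters. Hence $\prod\chi_{\sigma,\tau}^{c_{\sigma,\tau}}=1$ if and only if $c_{\sigma,\tau}$ is independent of $\sigma$ and of $\tau$. So the product of the nine characters is trivial, and any eight are independent.

Let $g$ be the product of all the minors other than the nine corresponding to the $\chi_{\sigma,\tau}$. We choose distinct real numbers $y_0,y_1,y_2$ with sum zero. For real $\varepsilon$, let $A_\varepsilon$ be the matrix defined by
$$a_{0,\sigma}=1,\qquad x_{i,\sigma}=\exp(\varepsilon\,y_{\sigma(i)}).$$
These matrices form a one-parameter subgroup of $S$.

For $\varepsilon\neq 0$, the $2\times 2$ minor with columns $\sigma\neq\tau$ that omits the row $i$ vanishes if and only if $\sigma(i)=\tau(i)$, which happens only for our nine minors. The columns of $A_\varepsilon$ define six points of $\PP^2$, all equal to $(1:1:1)$ for $\varepsilon=0$. Their velocities at $\varepsilon=0$ are identified with the six permutations of $(y_0,y_1,y_2)$ in the plane of vectors with sum zero. These are distinct points on a circle, so no three of them are collinear. Thus no $3\times 3$ minor of $A_\varepsilon$ vanishes for small $\varepsilon\neq 0$. We conclude that $g(A_\varepsilon)\neq 0$, and Proposition \ref{circuit} applies.
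\end{proof}

\subsection{Adding rows and columns}

\begin{lem}\label{propagate}
If $M_{k,m}$ has an excess torus, then so does $M_{k,m+1}$.
\end{lem}

\begin{proof}
The estimate in the proof of Lemma \ref{section} only involves the absolute values of the $v_i$. Appending the column with entries $u_i(3R(A))^i$, where $|u_i|=1$, thus defines a map
$$M_{k,m}\times(S^1)^k\longrightarrow M_{k,m+1}.$$
Its composite with the inclusion of $M_{k,m+1}$ in $M_{k,m}\times(\C^*)^k$ is a homotopy equivalence. We obtain a homomorphism $\Z^{km+1}\times\Z^k\to\pi_1(M_{k,m+1})$ that remains injective after abelianization.
\end{proof}

The second part of Theorem \ref{asph} follows from Propositions \ref{fourfour} and \ref{threesix}, from Lemma \ref{propagate} and its transpose, and from Lemma \ref{excess}.

\section{Six points in the plane}\label{secsix}

By projective duality we view $X(3,6)$ as the moduli space of six ordered lines in general position in $\PP^2$.

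\subsection{The period map}

Let $\Lambda=\mathbb{U}\oplus\mathbb{U}\oplus\langle-1\rangle\oplus\langle-1\rangle$, where $\mathbb{U}$ is the hyperbolic plane. It is a lattice of signature $(2,4)$. Let $\mathcal{D}$ be a connected component of
$$\{[z]\in\PP(\Lambda\otimes\C)\mid z\cdot z=0,\ z\cdot\bar z>0\},$$
and let $\mathcal{H}\subset\mathcal{D}$ be the union of the hypersurfaces $\mathcal{D}\cap v^\perp$, for $v\in\Lambda$ with $v\cdot v=-1$.

The minimal resolution of the double cover of $\PP^2$ branched along six lines in general position is a K3 surface. We use the following result of Matsumoto, Sasaki and Yoshida \cite{MSY}; see also \cite{Mat} and \cite{Yos}.

\begin{thm}\label{period}
The anti-invariant part of the second integral cohomology of these surfaces is the lattice $\Lambda(2)$, and the monodromy acts on $\mathcal{D}$ through an arithmetic group $\Gamma$. The period map induces a finite surjective map $X(3,6)\to(\mathcal{D}\setminus\mathcal{H})/\Gamma$.
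\end{thm}

We also need the local Torelli theorem for this family. It is well known, and we include the short argument.

\begin{lem}\label{torelli}
The local liftings of the period map to $\mathcal{D}$ are local isomorphisms.
\end{lem}

\begin{proof}
Let $D=D_1\cup\cdots\cup D_6$ be the union of the lines. The exact sequence
$$0\to T_{\PP^2}(-\log D)\to T_{\PP^2}\to\bigoplus_i N_{D_i/\PP^2}\to 0$$
identifies the tangent space of $X(3,6)$ with $H^1(T_{\PP^2}(-\log D))$. The anti-invariant cohomology has Hodge components
$$H^{2,0}=H^0(\Omega^2_{\PP^2}(\log D)(-3)),\qquad H^{1,1}=H^1(\Omega^1_{\PP^2}(\log D)(-3)),$$
and the differential of the period map is given by contraction with a generator of $H^{2,0}$. The line bundle $\Omega^2_{\PP^2}(\log D)(-3)$ is trivial. Hence this contraction is induced by an isomorphism of sheaves $T_{\PP^2}(-\log D)\cong\Omega^1_{\PP^2}(\log D)(-3)$.
\end{proof}

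\subsection{Orthogonal arrangements}

We use the following theorem of Allcock \cite{All}.

\begin{thm}\label{allcock}
Let $Z$ be a complete simply connected Riemannian manifold of non-positive sectional curvature. Consider a locally finite family of complete connected totally geodesic submanifolds of real codimension $2$, whose normal spaces are pairwise orthogonal wherever they meet. Then the complement of their union in $Z$ is aspherical.
\end{thm}

\begin{thm}\label{six}
The variety $X(3,6)$ is aspherical.
\end{thm}

\begin{proof}
The domain $\mathcal{D}$ is a symmetric space of non-compact type. The components $\mathcal{D}\cap v^\perp$ of $\mathcal{H}$ are connected, complete and totally geodesic, and they form a locally finite family.

Suppose that two distinct components, defined by $v$ and $v'$, meet at $[z]$. Let $P$ be the positive definite real plane spanned by the real and imaginary parts of $z$. The vectors $v$ and $v'$ are linearly independent and lie in the negative definite space $P^\perp$. Hence the integer $v\cdot v'$ satisfies $(v\cdot v')^2<1$, and is zero. The tangent space of $\mathcal{D}$ at $[z]$ is $P^\perp\otimes\C$, with a multiple of the Hermitian form induced by $\Lambda$, and the two normal spaces are $\C v$ and $\C v'$. They are orthogonal. By Theorem \ref{allcock}, $\mathcal{D}\setminus\mathcal{H}$ is aspherical.

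Let $\Gamma'\subset\Gamma$ be a torsion-free normal subgroup of finite index, and let $X'\to X(3,6)$ be the corresponding connected finite covering. The period map lifts to a map of connected manifolds
$$X'\longrightarrow(\mathcal{D}\setminus\mathcal{H})/\Gamma' .$$
It is proper by Theorem \ref{period}, and is a local isomorphism by Lemma \ref{torelli}. It is therefore a covering map. Since the target is aspherical, so are $X'$ and $X(3,6)$.
\end{proof}

Together with (\ref{product}) and Proposition \ref{small}, this completes the proof of Theorem \ref{asph}.

\begin{cor}
The complement of the ten lines joining five points in general position in $\PP^2$ is aspherical, but is not a rational $K(\pi,1)$.
\end{cor}

\begin{proof}
It is the fibre of the bundle (\ref{forget}), whose base and total space are aspherical. The second assertion is Proposition \ref{fibre}.
\end{proof}

\end{document}
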